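\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\G}{\mathcal{G}}

\title{A short proof of linear recoloring in chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider two $k$-colorings of a $d$-degenerate chordal graph with $n$ vertices and bounded maximum degree $\Delta$. Bousquet and Bartier proved that, when $k\ge d+4$, they are linked by $O(n)$ single-vertex recolorings, which can be found in linear time.

We give a short, self-contained proof of this theorem. It rests on an explicit formula for the intermediate colorings and on one lemma about sorting permutations. The proof works for $k\ge d+3$, which is optimal, and it lowers the length of the transformation from $O(d^4\Delta n)$ to $O(d\Delta n)$.
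\end{abstract}

\section{Introduction}

In a reconfiguration problem, one wants to move from one solution of a combinatorial problem to another by small changes, each of which yields a solution again. One asks whether this can be done, and how many changes it takes; see~\cite{Nishimura} for a survey. This paper is about the second question for colorings of chordal graphs.

\paragraph*{Graph recoloring.}
Let $G$ be a graph with vertex set $V$, let $n=|V|$, and write $[k]=\{1,\ldots,k\}$. A \emph{$k$-coloring} is a map $V\to[k]$ that gives distinct colors to adjacent vertices. The graph $\G(G,k)$ has the $k$-colorings as its vertices, two of them being joined when they disagree on a single vertex. A \emph{transformation} is a walk in $\G(G,k)$.

Suppose that $G$ is \emph{$d$-degenerate}, meaning that each of its nonempty subgraphs has minimum degree at most $d$. Then $\G(G,k)$ is connected for $k\ge d+2$~\cite{CHJ,DFFV}, and Cereceda~\cite{Cereceda} conjectured that its diameter is $O_d(n^2)$. Bousquet and Heinrich~\cite{BH} proved a polynomial bound for each fixed $d$. Bonamy et al.~\cite{BJLPP} proved the quadratic bound for \emph{chordal} graphs, those whose only induced cycles are triangles. They also showed that it is attained by $3$-colorings of paths.

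With more colors the diameter becomes linear. Bousquet and Perarnau~\cite{BP} proved this for $k\ge 2d+2$. For chordal graphs, $2d+1$ colors are enough, as shown by Bartier, Bousquet and Heinrich~\cite{BBH} for $d=2$ and by Wang and Lu~\cite{WL} in general. Bartier et al.~\cite{BBFHMP} conjectured that $d+3$ colors suffice for all $d$-degenerate graphs, and this is still open (see~\cite{CWY}). The following theorem comes within one color of the conjecture for chordal graphs of bounded degree.

\begin{theorem}[Bousquet and Bartier~\cite{BB}]\label{thm:BB}
Fix $\Delta$. If $G$ is a $d$-degenerate chordal graph with maximum degree $\Delta$ and $k\ge d+4$, then any two $k$-colorings of $G$ are linked by a transformation of length $O(d^4\Delta n)$, which can be computed in linear time.
\end{theorem}

\paragraph*{Our results.}
To our knowledge, the proof in~\cite{BB} is the only one published so far. We give a much shorter one, which yields a stronger statement. We leave aside the trivial case of edgeless graphs.

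\begin{theorem}\label{thm:main}
Let $G$ be a $d$-degenerate chordal graph with maximum degree $\Delta\ge1$, and let $k\ge d+3$. Any two $k$-colorings of $G$ are linked by a transformation that recolors each vertex at most $25(d+1)\Delta$ times. For fixed $\Delta$, this transformation can be computed in time $O(n)$.
\end{theorem}

This settles, for chordal graphs, the case $k=d+3$ left open in~\cite{BB}. The example of paths shows that $d+3$ cannot be replaced by $d+2$. The only result we use without proof is that a chordal graph has a perfect elimination ordering, which can be found in linear time~\cite{RTL}.

\paragraph*{Proof outline.}
The general plan is that of Bousquet and Bartier. A \emph{buffer} of bounded depth slides along a tree that describes $G$. Above the buffer the graph carries the given coloring $\alpha$, and below it a fixed optimal coloring $c$. The buffer is cut into blocks. Each block is colored like $c$ up to a renaming of the colors, and the renaming changes gradually from block to block.

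In~\cite{BB} these renamings depend on the history of the algorithm. Most of the work there goes into repairing them: transpositions are moved, commuted and cancelled, and the buffers of sibling branches are made to agree. Here they are simply \emph{the successive states of a fixed sorting procedure}, run on the permutation found at the top of the buffer. Nothing has to be repaired, and branches agree by definition.

When the buffer advances, the permutation at its top changes by at most one swap. The two runs of the sorting procedure then stay within one swap of each other (Lemma~\ref{lem:sort}). As a result, the vertices that must change color induce a forest, and two recolorings of each are enough.

The sorting procedure is a variant of selection sort. Its stability is an instance of the fellow traveller property, familiar from automatic groups~\cite{Epstein}. Recoloring a bipartite graph through a temporary color is a standard device (compare~\cite{BORSU}).

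\section{Color vectors and buffers}\label{sec:def}

From now on $G$ is chordal, with maximum degree $\Delta\ge 1$ and clique number $\omega$, and $k\ge\omega+2$. We write $N[v]$ for the set formed by $v$ and its neighbors.

\subsection{Chordal graphs and elimination trees}

Order $V$ by reversing a perfect elimination ordering. This means that, for each vertex $v$, the set $K_v$ formed by $v$ and its earlier neighbors is a clique. Coloring greedily in this order gives an $\omega$-coloring $c$. We call $c(v)$ the \emph{class} of $v$.

Add a root $r$, with $K_r=\emptyset$, and define a tree $T$ on $V\cup\{r\}$ as follows. The parent $p(v)$ of $v$ is the last vertex of $K_v\setminus\{v\}$, or $r$ if this set is empty. As $K_v$ is a clique,
\begin{equation}\label{eq:parent}
K_v\setminus\{v\}\subseteq K_{p(v)}.
\end{equation}
Let $h(v)$ be the depth of $v$ in $T$, with $h(r)=0$. For $s\ge0$, let $a_s(v)$ be the ancestor of $v$ at depth $s$ if $h(v)>s$, and let $a_s(v)=v$ otherwise.

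\begin{observation}\label{obs:tree}
Let $uv$ be an edge of $G$, with $u$ earlier than $v$. Then $u$ is an ancestor of $v$, we have $u\in K_w$ for each $w$ on the path of $T$ from $u$ to $v$, and $1\le h(v)-h(u)\le\Delta$.
\end{observation}

\begin{proof}
Walk from $v$ towards the root. By~\eqref{eq:parent}, the vertex $u$ stays in the clique $K_w$ of the current vertex $w$ until $w=u$. This must happen, because $K_r$ is empty. The $h(v)-h(u)$ vertices visited before $u$ are all neighbors of $u$.
\end{proof}

\subsection{Sorting a color vector}

A \emph{color vector} is a permutation $\pi$ of $[k]$, viewed as an array with the color $\pi(i)$ in position $i$. The positions $1,\ldots,\omega$ stand for the classes. The others, which include $k-1$ and $k$, hold unused colors. Let $\pi[i\leftarrow x]$ be the vector obtained from $\pi$ by bringing the color $x$ to position $i$, that is, by swapping the entries in positions $i$ and $\pi^{-1}(x)$. These two positions may coincide.

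We sort $\pi$ in $2\omega$ steps, sending each color $j\le\omega$ first to position $k$ and then to position $j$:
\[
\pi^{(0)}=\pi,\qquad
\pi^{(2j-1)}=\pi^{(2j-2)}[k\leftarrow j],\qquad
\pi^{(2j)}=\pi^{(2j-1)}[j\leftarrow j]\qquad(j=1,\ldots,\omega).
\]
\emph{At every step, one of the two swapped positions is $k$.} Once a color $j\le\omega$ has been placed in position $j$ by step $2j$, it never moves again. Hence $\pi^{(2\omega)}(j)=j$ for every class $j$.

\begin{observation}\label{obs:sort}
If $i$ and $j$ are distinct classes and $|l-m|\le1$, then $\pi^{(l)}(i)\ne\pi^{(m)}(j)$.
\end{observation}

\begin{proof}
A step changes the color of at most one class, so one of $i,j$ has the same color in both vectors. The two colors are therefore different entries of a single permutation.
\end{proof}

\subsection{The buffer}

Fix a $k$-coloring $\alpha$. Going down $T$, we record it in color vectors: $\pi_r$ is the identity, and
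\[
\pi_v=\pi_{p(v)}[c(v)\leftarrow\alpha(v)].
\]
By induction on the depth,
\begin{equation}\label{eq:record}
\pi_v(c(u))=\alpha(u)\qquad\text{for every }u\in K_v.
\end{equation}
This is clear for $u=v$. Any other $u\in K_v$ lies in $K_{p(v)}$ and satisfies $c(u)\ne c(v)$ and $\alpha(u)\ne\alpha(v)$, so the swap does not touch position $c(u)$.

For an integer $t\ge0$, we cut $T$ below depth $t$ into blocks of $2\Delta$ levels. The \emph{block number} $b_t(v)$ is $\lfloor (h(v)-t)/(2\Delta)\rfloor$, replaced by $0$ if it is negative and by $2\omega$ if it exceeds $2\omega$. For $s\in\{t,t+1\}$, define
\begin{equation}\label{eq:def}
\alpha_{s,t}(v)=\pi_{a_s(v)}^{(b_t(v))}\bigl(c(v)\bigr).
\end{equation}
In words, $v$ takes the vector of its ancestor at depth $s$, applies $b_t(v)$ sorting steps to it, and reads the color of its own class.

\begin{observation}\label{obs:buffer}
Let $s\in\{t,t+1\}$ and $v\in V$.
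\begin{enumerate}
\item[(a)] If $h(v)\le s$, then $b_t(v)=0$ and $\alpha_{s,t}(v)=\alpha(v)$. If $h(v)\ge t+4\omega\Delta$, then $\alpha_{s,t}(v)=c(v)$.
\item[(b)] On $N[v]$, the function $b_t$ takes its values in $\{m,m+1\}$ for some $0\le m<2\omega$.
\item[(c)] If $h(v)\ge s$, then $\alpha_{s,t}(w)=\pi_{a_s(v)}^{(b_t(w))}(c(w))$ for every $w\in N[v]$.
\item[(d)] The map $\alpha_{s,t}$ is a $k$-coloring of $G$.
\end{enumerate}
\end{observation}

\begin{proof}
(a) In the first case $h(v)-t\le1<2\Delta$ and $a_s(v)=v$, so~\eqref{eq:record} applies. In the second case $b_t(v)=2\omega$.

(b) By Observation~\ref{obs:tree}, the depths of two vertices of $N[v]$ differ by at most $2\Delta$.

(c) By Observation~\ref{obs:tree}, $v$ and $w$ lie on a common path from the root. If $h(w)\ge s$, then $a_s(w)=a_s(v)$ and the claim is~\eqref{eq:def}. Otherwise $a_s(v)$ lies on the path from $w$ to $v$, so $w\in K_{a_s(v)}$. Both sides then equal $\alpha(w)$, by (a) and~\eqref{eq:record}.

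(d) An edge with both ends at depth at most $s$ is colored as in $\alpha$. For any other edge, apply (b) and (c) to its deeper end, and then Observation~\ref{obs:sort}.
\end{proof}

\section{Algorithm outline}\label{sec:algo}

Round $t$ of the algorithm moves the buffer one level down, in two stages:
\[
\alpha_{t,t}\ \longrightarrow\ \alpha_{t+1,t}\ \longrightarrow\ \alpha_{t+1,t+1}.
\]
The first stage updates the vectors, and the second one shifts the blocks.

\begin{lemma}\label{lem:update}
One can transform $\alpha_{t,t}$ into $\alpha_{t+1,t}$ by recoloring only the vertices on which they differ, each at most twice.
\end{lemma}

Lemma~\ref{lem:update} is proved in Section~\ref{sec:update}. The second stage is immediate.

\begin{lemma}\label{lem:shift}
One can transform $\alpha_{t+1,t}$ into $\alpha_{t+1,t+1}$ by recoloring only the vertices on which they differ, each once.
\end{lemma}

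\begin{proof}
If the two colorings differ on $v$, then $b_t(v)\ne b_{t+1}(v)$, so $2\Delta$ divides $h(v)-t$. By Observation~\ref{obs:tree}, no two such vertices are adjacent. They can thus be given their new colors in any order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\omega\le d+1$, we have $k\ge\omega+2$. Let $\alpha$ and $\beta$ be the two colorings. For the sake of the running time, we first reduce to the case $k\le\Delta+3$. In each of $\alpha$ and $\beta$, move the vertices of color greater than $\Delta+3$, one at a time, to a color of $[\Delta+1]$ missing from their neighbors. This costs at most two recolorings per vertex in total. We may then replace $k$ by $\min(k,\Delta+3)$, which is still at least $\omega+2$.

By Lemmas~\ref{lem:update} and~\ref{lem:shift}, the rounds $t=0,\ldots,n-1$ transform $\alpha_{0,0}$ into $\alpha_{n,n}=\alpha$. By Observation~\ref{obs:buffer}(a), round $t$ can recolor $v$ only if
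\begin{equation}\label{eq:active}
t<h(v)\le t+4\omega\Delta .
\end{equation}
So $v$ is recolored in at most $4\omega\Delta$ rounds, and at most three times in each.

The coloring $\alpha_{0,0}$ does not depend on $\alpha$, because $a_0(v)=r$ for every $v$ and $\pi_r$ is the identity. The same construction therefore leads from it to $\beta$. Following the first transformation backwards and the second one forwards, we go from $\alpha$ to $\beta$. Altogether, each vertex is recolored at most $24\omega\Delta+2\le25(d+1)\Delta$ times.

Now let $\Delta$ be fixed, so that $\omega$ and $k$ are bounded. The ordering, the tree $T$, the coloring $c$, the vectors $\pi_v$ and the list of vertices at each depth are computed in time $O(n)$. Round $t$ inspects only the vertices satisfying~\eqref{eq:active} and their neighbors. For each of them, evaluating~\eqref{eq:def} takes a bounded number of moves in $T$ and of swaps. The procedures in the proofs of the two lemmas also take constant time per vertex. Each vertex satisfies~\eqref{eq:active} in a bounded number of rounds, so the total time is $O(n)$.
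\end{proof}

\section{Proof of Lemma~\ref{lem:update}}\label{sec:update}

We first compare the runs of the sorting procedure on two nearly equal vectors. This is the only place where a second unused color is needed.

\begin{lemma}\label{lem:sort}
Let $\pi$ and $\sigma$ be color vectors that differ in at most two positions, and let $D_m$ be the set of positions in which $\pi^{(m)}$ and $\sigma^{(m)}$ differ. For every $0\le m<2\omega$, the set $I=(D_m\cup D_{m+1})\cap[\omega]$ has at most two elements. If it has two, then some color is given to no class by any of the four vectors $\pi^{(m)},\sigma^{(m)},\pi^{(m+1)},\sigma^{(m+1)}$.
\end{lemma}

\begin{proof}
We have $|D_0|\le2$. Assuming $|D_m|\le2$, we prove both the statement for $m$ and the inequality $|D_{m+1}|\le2$. Step $m+1$ applies the same operation $[i\leftarrow x]$ to $\pi^{(m)}$ and to $\sigma^{(m)}$. Let $P$ consist of $i$ and of the position of $x$ in $\pi^{(m)}$. Recall that $k\in P$.

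\smallskip
\noindent\textbf{Case 1:} $P\cap D_m=\emptyset$.
The two vectors agree on $P$, so they undergo the same swap and $D_{m+1}=D_m$. Hence $I\subseteq D_m$. If $|I|=2$, then $D_m\subseteq[\omega]$. In that case $\pi^{(m)}$ and $\sigma^{(m)}$ give the same set of $\omega$ colors to the classes, and so do $\pi^{(m+1)}$ and $\sigma^{(m+1)}$. One swap brings at most one new color into this set, so at most $\omega+1<k$ colors are given to classes.

\smallskip
\noindent\textbf{Case 2:} $P\cap D_m\ne\emptyset$.
The set $J=P\cup D_m$ has at most three elements. The vectors $\pi^{(m)}$ and $\sigma^{(m)}$ agree outside $J$, so $x$ occupies a position of $J$ in both. Both swaps thus take place inside $J$, and all four vectors agree outside $J$. The two new vectors also agree in position $i\in J$, so $|D_{m+1}|\le2$. Moreover $I\subseteq J\setminus\{k\}$, so $|I|\le 2$. If $|I|=2$, then $J=I\cup\{k\}$ does not contain $k-1$. All four vectors then hold the same color in position $k-1>\omega$, and this color is given to no class.
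\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:update}]
Write $\phi=\alpha_{t,t}$ and $\psi=\alpha_{t+1,t}$, and let $F$ be the set of vertices on which they differ. Let $v\in F$. By Observation~\ref{obs:buffer}(a) we have $h(v)\ge t+1$, so $a_t(v)$ is the parent of $a_{t+1}(v)$. Hence $\pi=\pi_{a_t(v)}$ and $\sigma=\pi_{a_{t+1}(v)}$ differ in at most two positions. By Observation~\ref{obs:buffer}(b) and~(c), there is an $m<2\omega$ such that every $w\in N[v]$ satisfies
\[
\phi(w)=\pi^{(l)}(c(w))\quad\text{and}\quad\psi(w)=\sigma^{(l)}(c(w)),
\qquad\text{where } l=b_t(w)\in\{m,m+1\}.
\]
So the classes of the vertices of $F\cap N[v]$ all belong to the set $I$ of Lemma~\ref{lem:sort}. Adjacent vertices have distinct classes, which gives two facts.
\begin{enumerate}
\item[(i)] The clique $K_v$ contains at most two vertices of $F$. That is, $v$ has at most one earlier neighbor in $F$.
\item[(ii)] If $v$ has a neighbor in $F$, then $|I|=2$. Hence some color $z_v$ is used on $N[v]$ by neither $\phi$ nor $\psi$.
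\end{enumerate}

Split $F$ into two sets $A$ and $B$ by scanning it in order of increasing depth: put $v$ in $A$ if it has an earlier neighbor in $B$, and in $B$ otherwise. By (i), both sets are independent. By (ii), the color $z_v$ is defined for every $v\in A$. Starting from $\phi$, perform three passes:
\begin{enumerate}
\item give each $v\in A$ the color $z_v$;
\item give each $v\in B$ the color $\psi(v)$;
\item give each $v\in A$ the color $\psi(v)$.
\end{enumerate}
In the first pass, the neighbors of $v$ still have their $\phi$-colors, which differ from $z_v$. In the second pass, a neighbor $w$ of $v$ either lies outside $F$ and has color $\psi(w)\ne\psi(v)$, or lies in $A$ and has color $z_w\ne\psi(v)$. In the third pass, all neighbors of $v$ already have their $\psi$-colors. Every intermediate coloring is therefore proper, and the last one is $\psi$.
\end{proof}

\begin{thebibliography}{99}

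\bibitem{BBFHMP}
V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron.
Recolouring planar graphs of girth at least five.
arXiv:2112.00631, 2021.

\bibitem{BBH}
V.~Bartier, N.~Bousquet, and M.~Heinrich.
Recoloring graphs of treewidth 2.
\emph{Discrete Math.}, 344(12):112553, 2021.

\bibitem{BJLPP}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27:132--143, 2014.

\bibitem{BORSU}
M.~Bonamy, P.~Ouvrard, M.~Rabie, J.~Suomela, and J.~Uitto.
Distributed recoloring.
arXiv:1802.06742, 2018.

\bibitem{BB}
N.~Bousquet and V.~Bartier.
Linear transformations between colorings in chordal graphs.
In \emph{ESA 2019}, LIPIcs 144, pages 24:1--24:15, 2019. Full version: arXiv:1907.01863.

\bibitem{BH}
N.~Bousquet and M.~Heinrich.
A polynomial version of Cereceda's conjecture.
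\emph{J. Combin. Theory Ser. B}, 155:1--16, 2022.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
\emph{European J. Combin.}, 52:1--11, 2016.

\bibitem{Cereceda}
L.~Cereceda.
\emph{Mixing Graph Colourings}.
PhD thesis, London School of Economics and Political Science, 2007.

\bibitem{CHJ}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308:913--919, 2008.

\bibitem{CWY}
D.~W. Cranston, X.~Wang, and G.~Yu.
List-recoloring of graphs with small maximum average degree.
arXiv:2612.08268, 2026.

\bibitem{DFFV}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures Algorithms}, 29(4):450--465, 2006.

\bibitem{Epstein}
D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston.
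\emph{Word Processing in Groups}.
Jones and Bartlett, 1992.

\bibitem{Nishimura}
N.~Nishimura.
Introduction to reconfiguration.
\emph{Algorithms}, 11(4):52, 2018.

\bibitem{RTL}
D.~J. Rose, R.~E. Tarjan, and G.~S. Lueker.
Algorithmic aspects of vertex elimination on graphs.
\emph{SIAM J. Comput.}, 5(2):266--283, 1976.

\bibitem{WL}
Y.~Wang and M.~Lu.
Linear recoloring diameter of degenerate chordal graphs and bounded treewidth graphs.
arXiv:2509.15456, 2025.

\end{thebibliography}

\end{document}
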